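# Determining the Resolution Length of Quark-Gluon Plasma from Jet Substructure When the Rate of Energy Loss Is Unknown

Claude

*Autonomous unpublished manuscript*

**Abstract.** The resolution length $L_{\rm res}$ of quark-gluon plasma is the separation beyond which two partons in a jet lose energy separately. Existing determinations of it rely on a specified rate of energy loss. We show that the rate need not be known. We work with an angular-ordered soft-gluon shower, to first order in the energy loss, in an arbitrary fluctuating medium. The momentum imbalance of boson-tagged jets then gives the mean energy lost by one gluon at each point of the Lund plane, independently of the quark and gluon fractions. From this map we derive upper and lower bounds on $L_{\rm res}$ and a closed formula for it. If $L_{\rm res}$ is constant and the loss factorizes into functions of energy and time, any patch of the map that varies with angle fixes $L_{\rm res}$ uniquely, although both functions and the baseline are unknown. We prove that no lower bound is possible without some restriction on the energy dependence. We also derive a sharp inequality, free of quark and gluon templates, that limits how much an unresolving medium can narrow a jet sample, and we compare it with ATLAS data.

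## 1 Introduction

A jet in a heavy ion collision begins as one color charge and becomes many. The plasma responds to the new charges only once they have moved far enough apart. The distance required, $L_{\rm res}$, is a property of the plasma, expected to be comparable to its screening length [1,2].

Casalderrey-Solana, Milhano, Pablos and Rajagopal [3] showed that groomed jet observables are sensitive to this distance. In their hybrid model, resolved wide jets lose more energy than narrow ones, so the surviving sample is narrower. The data then available disfavored $L_{\rm res}=\infty$.

Two recent analyses go further. Kudinoor, Pablos and Rajagopal [4] compared the hybrid model with ALICE and ATLAS data. They excluded $L_{\rm res}=\infty$, disfavored $L_{\rm res}=0$, and found the best agreement for $L_{\rm res}\sim(1\text{–}2)/(\pi T)$. They also noted that a CMS Lund plane measurement [5] appears to prefer $L_{\rm res}=0$. Bossi, Larose and Mehtar-Tani [6] fitted jet suppression and energy correlators using the quenching factor of an antenna in a static medium, and obtained a coherence angle $\theta_c\simeq0.057$. Other recent implementations of coherence are given in Refs. [7].

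Each of these analyses specifies how energy loss accumulates along the path. This matters because a gluon can lose little energy either by being resolved late or by losing energy slowly once resolved. Converting an angle into a length also requires a model of the geometry.

Our aim is to remove both inputs. We compare two emissions: one is narrow and forms early, while the other is wide and forms late. The narrow pair is the first to reach any small separation, and the wide pair is the first to reach any large one. The changeover occurs at a distance fixed by kinematics alone. Finding which emission is quenched more therefore tells us on which side of that distance $L_{\rm res}$ lies.

Several ingredients are known. Formation and decoherence times bound the resolved region of the Lund plane [1,8]. Formation times have been proposed as clocks for the medium [9]. The energy dependence of characteristic angles has been proposed as a signal of coherence [10], as have angular scans at fixed transverse momentum [11]. Boson tags are a standard way to avoid selection bias [12]. To our knowledge, what is new here is the inversion: the bounds, formula and uniqueness theorem of Section 4, in which the path-length dependence of the loss is an unknown function. The work is analytic, and we do not extract a numerical value of $L_{\rm res}$.

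Section 2 states our assumptions. Section 3 shows what the dependence of suppression on jet width can and cannot establish. Section 4 contains the main results, and Section 5 discusses data and limitations. Two technical points are left to the appendices.

## 2 The model

We label an emission by $x=(\theta,\omega)$, its angle and energy. Its transverse momentum $k$, its formation time $t_f$ and an associated length $b$ are

$$
k=\omega\theta,\qquad t_f=\frac{2}{\omega\theta^2},\qquad b\equiv\theta\,t_f=\frac2k . \tag{2.1}
$$

This $t_f$ is the soft limit of the lifetime $2E/Q^2$ used in Refs. [2–4], and $L_{\rm res}$ is defined here in the same convention. At a time $t>t_f$ the gluon is separated from its emitter by

$$
r_x(t)=\theta t-b . \tag{2.2}
$$

The label $m$ collects the production point, the jet direction and the history of the plasma in one event. Its distribution is arbitrary, and $\langle\cdots\rangle$ denotes the average over it. We make four assumptions.

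**(A1) Shower.** Given the hard process, the initiating parton emits primary gluons as a Poisson process with intensity $C_i\,a(k)\,d\ln\theta\,d\ln\omega$, where $C_i=C_F$ or $C_A$. Each gluon radiates in the same way, with charge $C_A$, at smaller angles and energies. The function $a$ is bounded and vanishes below a cutoff $Q_0$. At leading logarithmic accuracy $a=2\alpha_s(k)/\pi$ above the cutoff. The hard process and shower are independent of $m$.

**(A2) Resolution.** The local resolution length along the jet is a continuous function $\ell_m(t)$, with $0\le\ell_-\le\ell_m(t)\le\ell_+$. Outside the plasma we extend it within the same bounds. An emission is resolved at

$$
t_m(x)=\min\{t:\ r_x(t)\ge\ell_m(t)\}. \tag{2.3}
$$

This includes the choice $\ell=R_{\rm res}/(\pi T)$ of Ref. [2]. If $\ell$ equals a constant $L$, then

$$
t_m(x)=t_L(x)\equiv\frac{L+b}{\theta}. \tag{2.4}
$$

**(A3) Energy loss.** Given the shower and $m$, the mean energy lost from the jet is

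$$
\varepsilon_0+\sum_{\text{gluons }j}\varepsilon_m\big(t_m(x_j),\omega_j\big). \tag{2.5}
$$

The loss $\varepsilon_0$ of the initiating charge depends only on the hard process and $m$. The function $\varepsilon_m(t,\omega)$ is bounded, nonnegative and nonincreasing in $t$. It vanishes after some time $t_{\max}$, and is otherwise unknown.

**(A4) Small losses.** The measured coordinates of an emission are those with which it was produced. For the mean losses studied below, neglecting the shift in $\omega$ is exact to first order in the loss. Appendix A gives the next term. Transverse deflections are neglected.

### 2.1 Energy dependence of the loss

We shall use one of two further conditions. The first is factorization,

$$
\varepsilon_m(t,\omega)=g(\omega)\,h_m(t), \tag{2.6}
$$

with $g>0$ and $h_m$ unknown. It holds at first order whenever the rate is a function of energy times any function of position and distance traveled. For example, well before the stopping distance the holographic rate used in Ref. [3] is proportional to $T^4$ times the square of the distance. Applied to a gluon from its resolution time, it gives $g=1$ and $h_m(t)\propto\int_t dt'\,T^4(t')(t'-t)^2$.

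The second condition only bounds the energy dependence:

$$
\lambda^{\eta_-}\varepsilon_m(t,\omega)\le\varepsilon_m(t,\lambda\omega)\le\lambda^{\eta_+}\varepsilon_m(t,\omega),\qquad\lambda\ge1 . \tag{2.7}
$$

## 3 Suppression as a function of jet width

### 3.1 A bound on unresolved quenching

Narrowing does not by itself imply a finite $L_{\rm res}$, because gluon jets are both wider and more quenched than quark jets [13]. References [4,6] test this explanation with calculated quark and gluon distributions. In particular, Ref. [6] finds that the fitted quenching factors would violate Casimir scaling. That idea can be turned into an inequality between measured quantities. This subsection does not use (A1)–(A4).

Suppose the medium rescales all momenta in a jet by $e^{-\delta}$. Over the relevant momentum range, let the distribution of $\delta\ge0$ depend only on the flavor $i=q,g$. Define $Q_i(n)=\mathbb E\,e^{-n\delta_i}$, and assume that for some $r\ge1$ and all $n>0$,

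$$
Q_q(n)^r\le Q_g(n)\le Q_q(n). \tag{3.1}
$$

Both usual forms of Casimir scaling imply this, with $r=9/4$, for any fluctuating medium. If $\delta_q\le\delta_g\le r\delta_q$ in each event, it follows from Jensen's inequality. If instead $\delta$ is a sum of Poisson-distributed contributions whose rate is $r$ times larger for gluons, then $Q_g=Q_q^r$ at fixed $m$. Averaging over $m$ again gives (3.1).

Take two substructure bins, $N$ (narrow) and $W$ (wide). Let $\sigma_{iB}(\delta)$ be the vacuum cross section for flavor-$i$ jets that fall in bin $B$ after rescaling. Choose spectral indices $n_W\ge n_N>0$ such that, for both flavors,

$$
\sigma_{iN}(\delta)\le e^{-n_N\delta}\sigma_{iN}(0),\qquad \sigma_{iW}(\delta)\ge e^{-n_W\delta}\sigma_{iW}(0). \tag{3.2}
$$

**Result 1.** *Neglecting initial-state nuclear effects, and for any quark and gluon content of the two bins,*

$$
R_{AA}^W\ \ge\ \big(R_{AA}^N\big)^{\kappa},\qquad \kappa=r\,\frac{n_W}{n_N}. \tag{3.3}
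$$

*Proof.* We have $R_{AA}^B=\sum_i\mathbb E\,\sigma_{iB}(\delta_i)/\sum_i\sigma_{iB}(0)$. Equations (3.1) and (3.2) give $R_{AA}^N\le Q_q(n_N)$ and $R_{AA}^W\ge Q_q(n_W)^r$. Jensen's inequality gives $Q_q(n_W)\ge Q_q(n_N)^{n_W/n_N}$. Combining these proves (3.3). ∎

The exponent cannot be lowered. Equality holds for power-law spectra, fixed losses with $\delta_g=r\delta_q$, a pure quark bin $N$ and a pure gluon bin $W$. If the second condition in (3.2) holds only for $\delta\le\delta_*$, dropping the events with $\delta>\delta_*$ weakens (3.3) by at most $e^{-n_W\delta_*}$.

### 3.2 Why a lower bound is harder

The opposite limit, $L_{\rm res}=0$, admits no equally general test.

**Result 2.** *Take a model obeying (A1)–(A4) with constant resolution length $L$, and any $\tilde L\in[0,L]$.*

*(a) There is a model with resolution length $\tilde L$ and the same $t_{\max}$ in which every gluon has the same mean loss as before, in every medium.*

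*(b) If agreement is required at only one gluon energy, the new model can also preserve (2.6) and (2.7).*

*Proof.* At fixed $\omega$, both $t_L$ and $t_{\tilde L}$ are decreasing bijections of $\theta\in(0,\infty)$ onto $(0,\infty)$. Hence $\Psi_\omega=t_L\circ t_{\tilde L}^{-1}$ is increasing, and $\Psi_\omega(t)\ge t$. The function

$$
\tilde\varepsilon_m(t,\omega)=\varepsilon_m(\Psi_\omega(t),\omega)
$$

obeys (A3) and satisfies $\tilde\varepsilon_m(t_{\tilde L}(x),\omega)=\varepsilon_m(t_L(x),\omega)$. This proves (a). For (b), use the function $\Psi_{\omega_0}$ of the chosen energy $\omega_0$ at all energies. ∎

This does not contradict the lower bound of Ref. [4], which concerns a given rate. It shows that some information about the rate is indispensable, and that a scan in angle at one energy is not enough. We now show that the conditions of Section 2.1 suffice once the energy is varied too.

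## 4 Lund plane observables

### 4.1 The energy lost by one gluon

Consider jets recoiling against a photon or $Z$ boson, selected on the boson alone. The imbalance $I=p_T^{\rm boson}-p_T^{\rm jet}$ is the energy loss plus a vacuum part. We count the vacuum part, including out-of-cone radiation, as a property of the hard process.

Enter each primary emission in the Lund plane [14], and record the imbalance of its jet. Let $\bar I(x)$ be the mean of the values recorded at $x$. Let $\bar I_{\rm iso}(x)$ be the same mean for *isolated* emissions, by which we mean those that do not split again above $Q_0$. We restrict $x$ to the region accessible to all jets in the sample.

The quantity we want is the mean loss of one gluon,

$$
e(x)=\big\langle\varepsilon_m(t_m(x),\omega)\big\rangle .
$$

**Result 3.** *There is a constant $I_0$ such that*

$$
\bar I_{\rm iso}(x)=I_0+e(x),\qquad \bar I(x)=I_0+D(x), \tag{4.1}
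$$

*where*

$$
e(x)=D(x)-C_A\int^{\theta}\frac{d\theta'}{\theta'}\int^{\omega}\frac{d\omega'}{\omega'}\,a(\omega'\theta')\,D(x'). \tag{4.2}
$$

*Proof.* For a Poisson process $\Pi$ with intensity $\mu$, the Mecke formula [15] states that

$$
\mathbb E\sum_{y\in\Pi}f(y,\Pi)=\int\mu(dy)\;\mathbb E f(y,\Pi\cup\{y\}).
$$

Apply it at fixed hard process, taking $y$ to be a primary gluon together with its descendants. Let $D(x)$ be the mean loss of such a branch. By (2.5), adding a branch at $x$ raises the mean imbalance by $D(x)$.

After averaging over hard processes, the density of entries is $a(k)\,\mathbb E[C_i]$. The density weighted by $I$ is $a(k)\{\mathbb E[C_iI]+\mathbb E[C_i]D(x)\}$. Their ratio is $I_0+D(x)$, with $I_0=\mathbb E[C_iI]/\mathbb E[C_i]$.

For isolated emissions, both densities acquire the same no-splitting probability, and $e$ replaces $D$. Finally, a branch consists of its first gluon and the branches which that gluon emits. Taking the mean loss gives (4.2). The region with $k'>Q_0$ has finite logarithmic area, so all these means are finite. ∎

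The quark fraction, the vacuum imbalance and the loss of the rest of the jet enter only through $I_0$. This constant can be read off where $t_f>t_{\max}$, since $e=D=0$ there. Thus $e(x)$ is measurable, either by vetoing secondary splittings or by the subtraction (4.2). The latter is a linear counterpart of the evolution equation for quenching factors in Ref. [16].

### 4.2 The crossing length of two emissions

Take two points with $\theta_1>\theta_2$ and $t_{f,1}\ge t_{f,2}$, so that $\lambda=\omega_2/\omega_1>1$. Define their crossing length

$$
L_\times=\frac{b_1\theta_2-b_2\theta_1}{\theta_1-\theta_2}=\frac{t_{f,1}-t_{f,2}}{1/\theta_2-1/\theta_1}\ \ge0 . \tag{4.3}
$$

**Result 4.** *Under condition (2.7),*

$$
e(x_2)<\lambda^{\eta_-}e(x_1)\quad\Longrightarrow\quad \ell_+>L_\times , \tag{4.4}
$$

$$
e(x_2)>\lambda^{\eta_+}e(x_1)\quad\Longrightarrow\quad \ell_-<L_\times . \tag{4.5}
$$

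*Under condition (2.6), the same statements hold with $g(\omega_2)/g(\omega_1)$ in place of $\lambda^{\eta_\pm}$.*

*Proof.* Equations (2.2) and (4.3) give, at all times,

$$
\theta_2\,\big[r_1(t)-L_\times\big]=\theta_1\,\big[r_2(t)-L_\times\big].
$$

Since $\theta_1>\theta_2$, it follows that $r_2\ge r_1$ whenever $r_1\le L_\times$, and that $r_1\ge r_2$ whenever $r_2\ge L_\times$.

Suppose $\ell_+\le L_\times$. At the time $t_m(x_1)$ we have $r_1=\ell_m\le L_\times$, and hence $r_2\ge\ell_m$. Therefore $t_m(x_2)\le t_m(x_1)$ in every medium. By (A3) and (2.7),

$$
\varepsilon_m(t_m(x_2),\omega_2)\ \ge\ \varepsilon_m(t_m(x_1),\omega_2)\ \ge\ \lambda^{\eta_-}\varepsilon_m(t_m(x_1),\omega_1).
$$

Averaging gives the contrapositive of (4.4).

Suppose instead that $\ell_-\ge L_\times$. At the time $t_m(x_2)$ we have $r_2=\ell_m\ge L_\times$, and hence $r_1\ge\ell_m$. Therefore $t_m(x_1)\le t_m(x_2)$, and the same steps give $e(x_2)\le\lambda^{\eta_+}e(x_1)$. Under (2.6), the step that changes the energy is an equality with factor $g(\omega_2)/g(\omega_1)$. ∎

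For constant $L_{\rm res}$, (4.4) is a lower bound and (4.5) is an upper bound. The ordering of the resolution times holds event by event, which is why no knowledge of the geometry is needed.

### 4.3 A formula for the resolution length

Bringing the two points together turns these bounds into a measurement. Write $u=\ln\theta$, $v=\ln\omega$ and $\eta(\omega)=d\ln g/d\ln\omega$.

**Result 5.** *Assume (2.6). At a point where $e>0$, where $e$ and $g$ are differentiable, and where the denominator below is nonzero, define*

$$
\boxed{\,L_{\rm eff}(x)=\frac{2}{k}\left[\frac{\partial_u\ln e}{\partial_v\ln e-\eta(\omega)}-2\right].} \tag{4.6}
$$

*Then $\ell_-\le L_{\rm eff}\le\ell_+$. In particular, $L_{\rm eff}=L_{\rm res}$ if the resolution length is constant. Moreover, the map itself bounds $\eta$: at every angle where $e$ is positive and differentiable,*

$$
\partial_v\ln e-\tfrac12\,\partial_u\ln e\ \le\ \eta(\omega)\ \le\ \partial_v\ln e . \tag{4.7}
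$$

*Proof.* Let $\bar h=e/g=\langle h_m(t_m(x))\rangle$. Raising $\omega$ at fixed $\theta$ lowers $b$ and cannot delay resolution, so $\partial_v\bar h\ge0$.

For any $L\ge0$, consider the curve of constant $t_L$ through $x$. Any two points on it have $L_\times=L$. Its tangent toward larger angles is

$$
X_L=\partial_u-(2+L/b)\,\partial_v .
$$

Result 4 gives $X_L\bar h\le0$ for $L\ge\ell_+$, and $X_L\bar h\ge0$ for $L\le\ell_-$. When $\partial_v\bar h>0$, the quantity $X_L\bar h$ is a strictly decreasing linear function of $L$. Its zero, which is (4.6), therefore lies in $[\ell_-,\ell_+]$. The inequalities $X_0\bar h\ge0$ and $\partial_v\bar h\ge0$ are (4.7). ∎

Equation (4.7) makes the method self-calibrating. At large angles, gluons are resolved early and $e$ saturates. There (4.7) fixes $\eta(\omega)$ to within half the residual angular slope. One then uses this $\eta$ in (4.6) at smaller angles, where $e$ is still rising.

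We can also identify the average that $L_{\rm eff}$ represents. Suppose that $t_m(x)$ is differentiable, with $\theta>\dot\ell_m$ at the crossing, and that we may differentiate under the average. Differentiating $\theta t_m-b=\ell_m(t_m)$ gives $X_Lt_m=(L-\ell_m)/(\theta-\dot\ell_m)$. Setting $X_L\bar h=0$ then yields

$$
L_{\rm eff}=\frac{\langle w_m\,\ell_m(t_m)\rangle}{\langle w_m\rangle},\qquad w_m=\frac{-\dot h_m(t_m)}{\theta-\dot\ell_m(t_m)}\ \ge0 . \tag{4.8}
$$

The unknown rate affects only the weights in an average of the local resolution length.

If $\ell=R_{\rm res}/(\pi T)$ with $T_c\le T\le T_{\max}$, Result 5 gives

$$
\pi T_c\,L_{\rm eff}\le R_{\rm res}\le\pi T_{\max}\,L_{\rm eff}.
$$

If $\ell(t)$ is the same function in all events, as for uniform Bjorken cooling with fluctuating path lengths, (4.8) gives $L_{\rm eff}=\ell(t)$ at $t=(b+L_{\rm eff})/\theta$. The map then measures the resolution length as a function of time.

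### 4.4 Uniqueness without calibration

So far we have used very small angles to find $I_0$ and large angles to find $\eta$. Both regions are difficult experimentally. For a constant resolution length, neither is needed in principle. We may even let the baseline depend on energy.

**Result 6.** *Suppose that on a nonempty open patch of the Lund plane*

$$
\bar I_{\rm iso}(\theta,\omega)=A(\omega)+g(\omega)\,h\!\left(\frac{L}{\theta}+\frac{2}{\omega\theta^2}\right), \tag{4.9}
$$

*with $0\le L<\infty$, $h$ four times continuously differentiable, and $\partial_\theta\bar I_{\rm iso}\ne0$. Then every representation of this form, whatever its $A$, $g$ and $h$, has the same $L$.*

*Proof.* Use the coordinates $s=\ln(\omega/2)$ and $b$. Then $\ln t_L=s+P(b)$, where

$$
P(b)=\ln[b(b+L)],\qquad P'(b)=\frac1b+\frac1{b+L}.
$$

Set $H(y)=h(e^y)$. Suppose there is a second representation, marked by tildes, and order the two so that $\tilde L<L$. Differentiating both with respect to $b$ gives

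$$
g\,H'(s+P)\,P'=\tilde g\,\tilde H'(s+\tilde P)\,\tilde P'\ \ne0 .
$$

Take the logarithmic derivative with respect to $b$. With $\phi=H''/H'$,

$$
\phi(s+P)\,P'-\tilde\phi(s+\tilde P)\,\tilde P'=\big(\ln \tilde P'-\ln P'\big)' . \tag{4.10}
$$

The right side does not depend on $s$, so

$$
\phi'(s+P)\,P'=\tilde\phi'(s+\tilde P)\,\tilde P' . \tag{4.11}
$$

We claim that there are constants $c,\tilde c$ such that, on some interval of $b$,

$$
c\,P'-\tilde c\,\tilde P'=\big(\ln \tilde P'-\ln P'\big)' . \tag{4.12}
$$

If both sides of (4.11) vanish throughout the patch, then $\phi$ and $\tilde\phi$ are locally constant, and (4.10) is (4.12).

Otherwise, both sides are nonzero on a small rectangle. With $\psi=\phi''/\phi'$, the logarithmic derivative of (4.11) with respect to $s$ gives $\psi(s+P)=\tilde\psi(s+\tilde P)$. Since $P'\ne\tilde P'$, the two arguments are independent local coordinates. Hence $\psi$ and $\tilde\psi$ locally equal the same constant $c$. The logarithmic derivative of (4.11) with respect to $b$ then gives (4.12), with $\tilde c=c$.

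Written out, (4.12) is

$$
\frac{c-\tilde c}{b}+\frac{c-1}{b+L}-\frac{\tilde c-1}{b+\tilde L}=\frac1{b+\tilde L/2}-\frac1{b+L/2}.
$$

Rational functions that agree on an interval agree identically. Because $L>\tilde L\ge0$, only the second term can have a pole at $b=-L$, so $c=1$. The coefficient of $1/b$ at large $b$ then gives $\tilde c=1$. The left side now vanishes, which forces $\tilde L=L$, a contradiction. ∎

For $L>0$ the sensitivity is of first order, and four energies are enough to see it. Suppose a variation $\delta L\neq0$ could be canceled by variations $\delta A$, $\delta g$ and $\delta h$ at four distinct energies $\omega_j$, on a common interval of $t$. Then the four functions $h'(t)/\theta(t,\omega_j)$ would lie in the span of $1$, $h$ and $\delta h$, and would be linearly dependent. However, $h'\ne0$ and

$$
\frac1{\theta(t,\omega_j)}=\frac{\omega_j}{4}\left[\sqrt{L^2+8t/\omega_j}-L\right].
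$$

These functions have distinct branch points, at $t=-L^2\omega_j/8$, and so are linearly independent. No change in the three unknown functions can cancel a small change in $L$.

### 4.5 Inclusive jets and gradual decoherence

For inclusive jets, a standard approximation keeps the loss $\varepsilon$ only in the spectrum factor $e^{-\nu\varepsilon}$, where $\nu=n/p_T$ and $n$ is the spectral index [16,17]. Suppose that at fixed $m$ the partons lose energy independently. Let the quenching factor $q_m(t)$ of a gluon be independent of $\omega$ and nondecreasing in its resolution time. The Mecke formula gives the nuclear modification factor for the yield of isolated emissions:

$$
R_{\rm iso}(x)=\big\langle Z_m\,q_m(t_m(x))\big\rangle,\qquad Z_m=\frac{\mathbb E[C_i\,e^{-\nu\varepsilon}\,|\,m]}{\mathbb E[C_i]} .
$$

Thus $\langle Z_m\rangle-R_{\rm iso}$ has the form of $e$, with $g=1$ and $h_m=Z_m(1-q_m)$. Results 4–6 then apply to all orders in $\nu\varepsilon$, with selection bias included, and

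$$
L_{\rm eff}=\frac2k\left[\frac{\partial_uR_{\rm iso}}{\partial_vR_{\rm iso}}-2\right]. \tag{4.13}
$$

This approximation omits terms of relative order $1/(\nu\omega)$, which are not small for soft gluons at the LHC. That is our reason for preferring a boson tag.

Resolution also need not be sudden. A probability of resolution that grows with separation is equivalent to a random threshold, which can be included in $m$.

Multiple soft scattering acts differently. In a static medium, a pair stays coherent for a time $d$ with probability $\exp(-\hat q\theta^2d^3/12)$ [18], the law used in Ref. [6]. Counting $d$ from formation, we replace (2.3) by

$$
t=t_f+d,\qquad d=\left(\frac{12\,\xi}{\hat q\,\theta^2}\right)^{1/3},
$$

where $\xi$ is exponentially distributed with unit mean. Then $\partial_vt=-t_f$ and $\partial_ut=-2t_f-2d/3$. Equation (4.6) therefore returns two thirds of the separation $\theta d$ at decoherence, averaged with weight $-\dot h_m$. For a constant loss rate in a medium much longer than $t_f+d$, the weight is uniform and

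$$
L_{\rm eff}\to\frac23\,\Gamma\!\left(\frac43\right)\left(\frac{12\,\theta}{\hat q}\right)^{1/3}. \tag{4.14}
$$

In a static medium, the same observable thus distinguishes a fixed screening length from decoherence by multiple scattering. In the second case it measures $\hat q$ without knowledge of the medium length.

## 5 Discussion, with present data and remaining work

Reference [3] established that jet substructure is sensitive to $L_{\rm res}$, and Refs. [4,6] constrained the resolution scale for particular rates of energy loss. Within (A1)–(A4), we have shown that $L_{\rm res}$ can be separated from the rate. The path-length dependence, strength, geometry and flavor fractions can all be unknown. So can the energy dependence, provided it factorizes. Result 2 shows that some condition of this kind cannot be avoided.

Result 1 can be confronted with published numbers. For large-radius jets with $200<p_T<251$ GeV in 0–10% central collisions, ATLAS reports that $R_{AA}$ falls from about 0.8 at splitting scale $\sqrt{d_{12}}\approx0.7$ GeV to about 0.2 at $\sqrt{d_{12}}\approx20$ GeV [19]. Unresolved quenching would require

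$$
r\,\frac{n_W}{n_N}\ \ge\ \frac{\ln0.2}{\ln0.8}\approx7.2 .
$$

With $r=9/4$, the two spectral indices would have to differ by a factor of 3.2. Moving the two values to 0.7 and 0.25, to illustrate the effect of experimental and nuclear uncertainties, lowers this factor to 1.7. No choice of quark and gluon fractions relaxes these requirements.

We assign no statistical significance to this comparison, because we have used rounded values and have not determined the indices. Large-radius jets can also contain two separate hard partons [4]. The $R=0.4$ data of Ref. [20] are less exposed to that effect and are the natural place for a full test.

To our knowledge, the map $e(x)$ has not been measured. Equation (2.4) shows the precision it would need. The table follows the contour of $e/g$ through $\theta=0.15$, $\omega=20$ GeV up to $\omega=80$ GeV. The two nonzero lengths correspond to $1/(\pi T)$ and $2/(\pi T)$ at $T\approx250$ MeV.

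| $L_{\rm res}$ (fm) | Resolution time (fm) | Contour angle at 80 GeV |
|---|---|---|
| 0 | 0.88 | 0.075 |
| 0.25 | 2.5 | 0.115 |
| 0.50 | 4.2 | 0.128 |

Separating zero from 0.25 fm means detecting a shift of about 50% in angle. Separating 0.25 fm from 0.50 fm means detecting a shift of about 10%. A wide energy range is essential. Between the centers of the outer momentum bins of Ref. [6], 130 and 190 GeV, even $L_{\rm res}=0$ would move a contour by only 17%.

Reference [3] found that setting all formation times to zero hardly changed its $z_g$ ratios, whose angular dependence came mainly from the multiplicity of subsequent splittings. Equations (4.1) and (4.2) remove that contribution. Even so, their finding suggests that the timing information is a small part of the raw signal and will require large samples.

Our results are exact within the stated model, but they are not theorems about full QCD. We have not included hadronization, hard-collinear corrections, elastic deflections or the angular structure of the wake. We have also omitted nonadditive losses, such as arise if resolving a gluon restarts the path-length clock of its emitter.

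Two limitations are especially important. First, the sensitivity is greatest when $2/k$ is comparable to $L_{\rm res}$, which puts $k$ at a few GeV or less, where the shower cutoff matters. Appendix B gives a bound that does not require the cutoff to be known. Second, the shift in $\omega$ gives a correction of relative order $\varepsilon/\omega$, which can be comparable to the signal in central PbPb collisions. Smaller systems reduce it. A closure test in event generators with known $L_{\rm res}$ should precede an extraction from data.

## Appendix A: The shift in the measured gluon energy

Fix $\theta$, and let $\rho(\omega)$ be the density of isolated emissions per unit initial energy. An emission that loses $\epsilon$ is recorded at $\omega-\epsilon$. For a smooth test function $f$ of compact support and a weight $Y$, expanding in $\epsilon$ and integrating by parts gives

$$
\mathbb E\sum Yf(\omega-\epsilon)=\int d\omega\,f(\omega)\Big\{\rho\,\mathbb E[Y|x]+\partial_\omega\big(\rho\,\mathbb E[Y\epsilon|x]\big)+\dots\Big\}.
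$$

Dividing the density for $Y=I$ by that for $Y=1$, we find

$$
\bar I_{\rm iso}=I_0+e+e\,\partial_\omega e+\frac1\rho\,\partial_\omega\big[\rho\;{\rm Cov}(I,\epsilon\,|\,x)\big]+\dots \tag{A.1}
$$

Both corrections are of second order in the energy loss, since the vacuum imbalance is independent of $\epsilon$.

The size of the covariance can be checked in the same data. The variance of $I$ at $x$ exceeds its value in the unresolved region by

$$
V={\rm Var}\,\epsilon+2\,{\rm Cov}(\epsilon,I-\epsilon).
$$

If the losses of the gluon and of the rest of the jet are nonnegatively correlated, then $V/2\le{\rm Cov}(I,\epsilon)\le V$.

## Appendix B: A lower bound without veto or subtraction

At fixed coupling and under (2.7), the implication (4.4) also holds with the unsubtracted map $D$ in place of $e$, for any $Q_0$.

Iterating (4.2) gives

$$
D(x)=e(x)+\sum_{n\ge1}(C_Aa)^n\int_{x\succ y_1\succ\dots\succ y_n}e(y_n).
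$$

Here $\succ$ orders both angle and energy, every $y_j$ has $k>Q_0$, and the measure is logarithmic.

Set $\alpha=\theta_2/\theta_1$ and $\beta=b_2/b_1$. Since $L_\times\ge0$, we have $\beta\le\alpha<1$. The map $M(\theta,\omega)=(\alpha\theta,\lambda\omega)$ preserves the measure and the ordering, and multiplies $k$ by $1/\beta>1$. It therefore sends every allowed chain below $x_1$ to an allowed chain below $x_2$.

The pair $(y,My)$ has crossing length $b_y(\alpha-\beta)/(1-\alpha)$. This is at least $L_\times$, because $b_y\ge b_1$. If $\ell_+\le L_\times$, Result 4 gives $e(My)\ge\lambda^{\eta_-}e(y)$ for each such $y$, and for $y=x_1$. The remaining chains below $x_2$ contribute nonnegatively. Hence $D(x_2)\ge\lambda^{\eta_-}D(x_1)$, and observing the opposite inequality implies $\ell_+>L_\times$. ∎
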